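\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\Sw}{\mathfrak S_{2,\infty}}
\newcommand{\Pp}[1]{\Psi^{#1}_{\mathrm{par}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[The number of eigenvalues for $\delta$-shell interactions]{On the number of eigenvalues of Dirac operators with electrostatic $\delta$-shell interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Dirac operator with an electrostatic $\delta$-shell interaction of strength $\eta\neq\pm2c$ on a compact smooth surface in $\R^3$ is known to have finitely many eigenvalues in the gap of its essential spectrum. We prove a Weyl formula for their number in any subinterval of the gap. The remainder has the optimal order, and its constant depends only on the surface, so the formula holds uniformly in the coupling, the mass, the speed of light and the interval. In particular, the number of eigenvalues grows like $(|\eta|-2c)^{-2}$ near the critical strengths, with an explicit coefficient that depends on the curvature. This last asymptotics remains true for Lipschitz surfaces with square integrable curvature, and it can fail for surfaces which are $C^{1,a}$ for every $a<1$.
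\end{abstract}

\maketitle

\section{Introduction}

A potential concentrated in a thin layer around a surface is commonly modelled by a $\delta$-interaction, and a basic question about such a model is how many bound states it has. For Schr\"odinger operators this number increases with the strength of the attraction, and its strong coupling asymptotics is known \cite{E03}. A Dirac operator with an electrostatic $\delta$-shell interaction has no bound states if the coupling is very weak or very strong. The aim of this paper is to count the bound states in between.

Let $\Sigma$ be the boundary of a bounded $C^\infty$-domain $\Omega\subset\R^3$ with outer unit normal $\nu$, and let $m,c>0$ be the mass and the speed of light. For $\eta\in\R$ we consider in $L^2(\R^3;\C^4)$ the operator
\[
A_\eta=-ic\,\alpha\cdot\nabla+mc^2\beta+\eta\delta_\Sigma .
\]
It acts as the free Dirac operator off $\Sigma$, and the inner and outer traces $f_\pm$ of the functions in its domain satisfy
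\begin{equation}\label{jump}
\tfrac\eta2(f_++f_-)=-ic\,\alpha\cdot\nu\,(f_+-f_-).
\end{equation}

These operators were introduced for spheres in \cite{DES89}, and for general surfaces by Arrizabalaga, Mas and Vega \cite{AMV14,AMV15,AMV16}. Behrndt, Exner, Holzmann and Lotoreichik proved in \cite[Theorem~1.1]{BEHL18} that for $\eta\neq\pm2c$ the self-adjoint operator $A_\eta$ satisfies
\begin{equation}\label{finite}
\sigma_{\rm ess}(A_\eta)=(-\infty,-mc^2]\cup[mc^2,\infty),\qquad \sharp\sigma_{\rm d}(A_\eta)<\infty .
\end{equation}
This was extended to additional Lorentz scalar interactions in \cite{BEHL19} and to rough surfaces in \cite{B22}; see also \cite{BHSS24}. The critical strengths $\eta=\pm2c$ were treated in \cite{BH20,OV18}. For them Benhellal and Pankrashkin \cite{BP24} found the additional interval $[-cq_0,cq_0]$ of essential spectrum, where
\[
q:=\tfrac14|\kappa_1-\kappa_2|,\qquad q_0:=\max_\Sigma q,
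\]
and $\kappa_1,\kappa_2$ are the principal curvatures of $\Sigma$. For purely Lorentz scalar interactions of fixed strength, the number of eigenvalues as $m\to\infty$ was computed in \cite{HOP18}. In the electrostatic case we know of no upper bound or asymptotic formula for the number in \eqref{finite} on a general surface.

We now state our results. For $\eta\in\R\setminus\{0,\pm2c\}$ put
\[
\eps:=\frac{\eta}{4c}-\frac c\eta .
\]
This number tends to zero exactly when $|\eta|\to2c$. For $|\lambda|\le mc^2$ define
\begin{equation}\label{F}
F(\lambda):=\frac{\sgn\eps}{4\pi^2}\int_\Sigma\int_0^{2\pi}
\bigg[\Big(\frac{\lambda/c+q\sin\theta}{\eps}\Big)_+^2-m^2c^2+\frac{\lambda^2}{c^2}\bigg]_+\dd\theta\dd\Sigma ,
\end{equation}
and let $N_\eta(\lambda_1,\lambda_2)$ be the number of eigenvalues of $A_\eta$ in $(\lambda_1,\lambda_2)$, counted with multiplicities. The main result is the following.

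\begin{thm}\label{thm1}
There is a constant $C_\Sigma$, depending only on $\Sigma$, such that
\[
\big|N_\eta(\lambda_1,\lambda_2)-\big(F(\lambda_2)-F(\lambda_1)\big)\big|\le C_\Sigma\,\frac{1+mc}{|\eps|}
\]
for all $m,c>0$, all $\eta\in\R\setminus\{0,\pm2c\}$ and all $-mc^2\le\lambda_1<\lambda_2\le mc^2$.
\end{thm}

No non-degeneracy condition is imposed on the curvature or on the energies $\lambda_1,\lambda_2$. For the whole gap the main term is expressed through
\[
\mathcal W(\mu):=\frac1{4\pi^2}\int_\Sigma\int_0^{2\pi}(\mu+q\sin\theta)\,|\mu+q\sin\theta|\dd\theta\dd\Sigma,\qquad\mu>0,
\]
and we obtain a quantitative form of \eqref{finite}.

\begin{thm}\label{thm2}
For all $m,c>0$ and $\eta\in\R\setminus\{0,\pm2c\}$ one has
\begin{equation}\label{total}
\Big|\sharp\sigma_{\rm d}(A_\eta)-\frac{\mathcal W(mc)}{\eps^2}\Big|\le C_\Sigma\,\frac{1+mc}{|\eps|}.
\end{equation}
Moreover, the following holds.
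\begin{itemize}
\item[\rm(i)] $\mathcal W(\mu)\ge\max\big\{\frac{\mu^2}{2\pi}|\Sigma|,\frac{2\mu}{\pi^2}\int_\Sigma q\dd\Sigma\big\}$, and for $\mu\ge q_0$
\[
\mathcal W(\mu)=\frac{\mu^2|\Sigma|}{2\pi}+\frac1{64\pi}\int_\Sigma(\kappa_1-\kappa_2)^2\dd\Sigma .
\]
\item[\rm(ii)] If $\Sigma$ is a sphere of radius $r$ and $x:=mcr/|\eps|\in\mathbb N+\frac12$, then the left hand side of \eqref{total} equals $2x-\frac12$.
\end{itemize}
\end{thm}

The estimate \eqref{total} contains several limits. If $m$ and $c$ are fixed, then
\[
\sharp\sigma_{\rm d}(A_\eta)=\frac{4c^2\,\mathcal W(mc)}{(|\eta|-2c)^2}+O\Big(\frac1{\big||\eta|-2c\big|}\Big),\qquad|\eta|\to2c .
\]
If $\eta$ and $c$ are fixed and $m\to\infty$, then $\sharp\sigma_{\rm d}(A_\eta)=m^2c^2|\Sigma|/(2\pi\eps^2)+O(m)$. By (ii), neither remainder can be improved. In the nonrelativistic limit $c\to\infty$ the main term tends to $m^2\eta^2|\Sigma|/(2\pi)$, which is the Schr\"odinger count with a factor two for the spin, and the error bound tends to $C_\Sigma m|\eta|$.

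The coefficient $\mathcal W$ makes sense for much less regular surfaces. Our last result shows that the leading term near the critical strengths only requires finite Willmore energy, and that this assumption cannot be replaced by H\"older continuity of the normal.

\begin{thm}\label{thm3}
Let $m,c>0$ be fixed.
\begin{itemize}
\item[\rm(i)] If $\Omega$ is a bounded Lipschitz domain with $\nu\in H^1(\Sigma;\R^3)$, then
\[
\lim_{|\eta|\to2c}\eps^2\,\sharp\sigma_{\rm d}(A_\eta)=\mathcal W(mc).
\]
\item[\rm(ii)] There is a bounded domain, of class $C^{1,a}$ for every $a<1$, for which $\limsup_{|\eta|\to2c}\eps^2\,\sharp\sigma_{\rm d}(A_\eta)=\infty$.
\end{itemize}
\end{thm}

The proofs build on earlier work in several places. The Birman--Schwinger principle is from \cite{AMV15,BEHL18}. The passage to Schur complements appears in \cite{AMV16,BP24}, and the curvature dependent symbol was computed in \cite{BP24}. For smooth $\Sigma$ and fixed $m,c$, the leading term alone could be derived from this symbol and the theorems of Birman and Solomyak \cite{BS77} or Rozenblum \cite{R20}. The Willmore energy arises in the same way for the Neumann--Poincar\'e operator \cite{M18,MR18}. To get a sharp and uniform remainder, we transform the problem into one for two scalar operators which, up to additive constants, stay in a bounded set of first order pseudodifferential operators as all the parameters vary. To these we apply a Weyl estimate whose remainder is a phase space volume, in the spirit of Ivrii \cite{I98} and Zielinski \cite{Z07}. Theorem~\ref{thm3} uses the method of Rochberg and Semmes \cite{RS89}.

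The paper is organized as follows. Section~\ref{sec2} expresses $N_\eta$ through the Weyl function, and Section~\ref{sec3} reduces the Weyl function to a model operator on $\Sigma$. Theorems~\ref{thm1} and~\ref{thm2} are proved in Section~\ref{sec4}, and Theorem~\ref{thm3} in Section~\ref{sec5}. Two appendices contain the scalar Weyl estimate and a singular value estimate, with proofs.

\subsection*{Notations}
With the Pauli matrices $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ we have
\[
\alpha_j=\begin{pmatrix}0&\sigma_j\\ \sigma_j&0\end{pmatrix},\qquad \beta=\begin{pmatrix}I_2&0\\0&-I_2\end{pmatrix},
\]
and we put $\sigma_\nu:=\sigma\cdot\nu$. We write $s_+=\max\{s,0\}$, $s_+^2=(s_+)^2$ and $\langle s\rangle=(1+|s|^2)^{1/2}$. Covectors on $\Sigma$ are identified with tangent vectors in $\R^3$. The class of pseudodifferential operators with symbols in $S^r_{1,0}$ is $\Psi^r$. The Hilbert--Schmidt class is $\mathfrak S_2$, and $\Sw\supset\mathfrak S_2$ is the ideal of operators whose singular values satisfy $\|T\|_{2,\infty}:=\sup_jj^{1/2}s_j(T)<\infty$. This quasinorm is equivalent to a complete norm.

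For a self-adjoint operator $T$ which is bounded from below, $n(T)$ and $\bar n(T)$ are the ranks of its spectral projections for $(-\infty,0)$ and $(-\infty,0]$. A statement about $n_*$ is meant for both. These numbers are the maximal dimensions of subspaces on which the form of $T$ is negative definite and non-positive, respectively. Hence they are monotone in $T$ and invariant under congruence.

The operator with parameters $(m,c,\eta)$ is $c$ times the operator with parameters $(mc,1,\eta/c)$. Therefore \emph{we set $c=1$ from now on}.

\section{Counting functions and the Birman--Schwinger principle}\label{sec2}

In this section we collect the known facts about $A_\eta$ that we need and turn them into a counting formula. For use in Section~\ref{sec5} we allow $\Omega$ to be a bounded Lipschitz domain whose normal has vanishing mean oscillation. This includes $C^1$-domains and, by Poincar\'e's inequality, the case $\nu\in H^1$. The domain of $A_\eta$ then consists of all $f\in H^{1/2}(\R^3\setminus\Sigma;\C^4)$ with $\alpha\cdot\nabla f\in L^2(\R^3\setminus\Sigma;\C^4)$ which satisfy \eqref{jump}. For $\eta\neq\pm2$ this operator is self-adjoint and its essential spectrum is as in \eqref{finite}; see \cite{B22}.

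For $k\ge0$ let $K_k$ and $W_k$ be the operators in $L^2(\Sigma;\C^2)$ with the kernels
\[
\frac{e^{-k|z|}}{4\pi|z|}\qquad\text{and}\qquad(1+k|z|)e^{-k|z|}\,\frac{i\sigma\cdot z}{4\pi|z|^3},\qquad z=x-y,
\]
the second one taken as a principal value. Both are bounded and self-adjoint, and $K_k\ge0$. The differences $K_k-K_0$ and $W_k-W_0$ have bounded kernels and are continuous functions of $k$ with values in $\mathfrak S_2$. The Weyl function of \cite{BEHL18} is
\[
M(\lambda)=\begin{pmatrix}(\lambda+m)K_k&W_k\\W_k&(\lambda-m)K_k\end{pmatrix},\qquad k=\sqrt{m^2-\lambda^2},\quad|\lambda|\le m .
\]
It is norm continuous and has the following properties; see \cite[Lemma~2.2]{AMV15} and \cite[Sections~2--4]{BEHL18}, and \cite{B22,BHSS24} for non-smooth $\Sigma$.
\begin{itemize}
\item[(M1)] $\dim\ker(A_\eta-\lambda)=\dim\ker(1+\eta M(\lambda))$ for $|\lambda|<m$.
\item[(M2)] $\lambda\mapsto(M(\lambda)\varphi,\varphi)$ is strictly increasing for $\varphi\neq0$.
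\item[(M3)] $(M(\lambda)\,\alpha\cdot\nu)^2=-\frac14$.
\item[(M4)] $M(\lambda)^2-\frac14$ is compact.
\end{itemize}
Let $Z:=\sigma_\nu W_0+W_0\sigma_\nu$. Property (M3) at $\lambda=m$ gives
\begin{equation}\label{ident}
(W_0\sigma_\nu)^2=-\tfrac14,\quad W_0\sigma_\nu K_0=-K_0\sigma_\nu W_0,\quad W_0^2-\tfrac14=\sigma_\nu ZW_0=W_0Z\sigma_\nu .
\end{equation}
The kernel of $Z$ is
\begin{equation}\label{Zker}
i\,\frac{\sigma_\nu(x)\,\sigma\cdot z+\sigma\cdot z\,\sigma_\nu(y)}{4\pi|z|^3}
=\frac{i(\nu(x)+\nu(y))\cdot z-\sigma\cdot\big((\nu(x)-\nu(y))\times z\big)}{4\pi|z|^3}.
\end{equation}
The symmetries in the next proposition are known from \cite{AMV15,AMV16}.

\begin{prop}\label{count}
Let $\eta\notin\{0,\pm2\}$ and $-m\le\lambda_1<\lambda_2\le m$.
\begin{itemize}
\item[\rm(i)] $N_\eta(\lambda_1,\lambda_2)=N_{-4/\eta}(\lambda_1,\lambda_2)=N_{-\eta}(-\lambda_2,-\lambda_1)$.
\item[\rm(ii)] If $t:=-1/\eta>\frac12$, then $N_\eta(\lambda_1,\lambda_2)=n(t-M(\lambda_2))-\bar n(t-M(\lambda_1))$.
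\item[\rm(iii)] For $t>\frac12$ and $|\lambda|\le m$ one has $n_*(t-M(\lambda))=n_*(S)$, where
\begin{equation}\label{S}
S:=t-(m+\lambda)K_k-W_k(t+dK_k)^{-1}W_k,\qquad d:=m-\lambda .
\end{equation}
\end{itemize}
\end{prop}

\begin{proof}
(i) By (M3), $M(\lambda)^{-1}=-4(\alpha\cdot\nu)M(\lambda)(\alpha\cdot\nu)$. So $\alpha\cdot\nu$ maps $\ker(1+\eta M(\lambda))$ onto $\ker(1-\frac4\eta M(\lambda))$. Conjugation with $\big(\begin{smallmatrix}0&-I_2\\I_2&0\end{smallmatrix}\big)$ turns $M(\lambda)$ into $-M(-\lambda)$. Now use (M1).

(ii) Let $\mu_1(\lambda)\ge\mu_2(\lambda)\ge\dots$ be the max-min values of $M(\lambda)$. They are continuous and non-decreasing in $\lambda$. By (M4) those above $\frac12$ are eigenvalues, and only finitely many are $\ge t$. If $\mu_j(\lambda)>\frac12$, then (M2), applied on the span of the first $j$ eigenvectors, gives $\mu_j(\lambda')>\mu_j(\lambda)$ for $\lambda'>\lambda$. Hence $\mu_j$ takes the value $t$ at most once, and by (M1)
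\[
N_\eta(\lambda_1,\lambda_2)=\sharp\{j:\mu_j(\lambda_2)>t\}-\sharp\{j:\mu_j(\lambda_1)\ge t\}.
\]

(iii) The lower right block $t+dK_k$ of $t-M(\lambda)$ is uniformly positive, and $t-M(\lambda)$ is congruent to $S\oplus(t+dK_k)$.
\end{proof}

The substitution $\eta\mapsto-4/\eta$ preserves $\eps$ and $F$. The substitution $\eta\mapsto-\eta$ replaces them by $-\eps$ and $-F(-\,\cdot)$. By (i) it is therefore enough to prove the theorems for $-2<\eta<0$, and we assume in the sequel that
\[
t=-\frac1\eta>\frac12,\qquad \eps=t-\frac1{4t}>0 .
\]

\section{The Weyl function as a pseudodifferential operator with parameter}\label{sec3}

In this section and the next one $\Sigma$ is smooth, and constants depend only on $\Sigma$ unless stated otherwise. We reduce $S$ to a model operator, with an error that is controlled uniformly in $m$, $\lambda$ and $t$.

Let $\Pp r$ be the class of families $T_k$, $k\ge0$, of pseudodifferential operators on $\Sigma$ whose local symbols satisfy
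\[
|\partial_x^\gamma\partial_{\xi,k}^\delta a(x,\xi,k)|\le C_{\gamma\delta}(1+|\xi|+k)^{r-|\delta|},
\]
and whose kernels are smooth and rapidly decreasing in $k$ off the diagonal; cf.\ \cite{LP00} and \cite[\S9]{S01}. The usual symbol calculus holds in these classes, $\partial_k$ lowers the order by one, and families of order zero are uniformly bounded in $L^2$. Put
\[
\Lambda_k:=(1+k^2-\Delta_\Sigma)^{1/2},\qquad Q_k:=W_k^2+k^2K_k^2-\tfrac14,\qquad B:=2\Lambda_0Q_0\Lambda_0,
\]
where the Laplace--Beltrami operator acts componentwise. If $\xi\in T^*_x\Sigma$ has the components $(\xi_1,\xi_2)=|\xi|(\cos\theta,\sin\theta)$ in a positively oriented orthonormal basis of principal directions, we set
\[
\tau(x,\xi):=\frac{(\kappa_1-\kappa_2)\,\xi_1\xi_2}{2|\xi|^2}=\frac{\kappa_1-\kappa_2}4\sin2\theta .
\]

\begin{lem}\label{calc}
\begin{itemize}
\item[\rm(i)] One has $\Lambda_k^{\pm1}\in\Pp{\pm1}$, $K_k^{\mp1}\in\Pp{\pm1}$ and $W_k\in\Pp0$. Moreover,
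\[
2K_k-\Lambda_k^{-1}\in\Pp{-2},\qquad[W_k,K_k]\in\Pp{-2},\qquad Q_k\in\Pp{-1}.
\]
\item[\rm(ii)] $B$ is a classical operator of order one with principal symbol $\tau(x,\xi)\,\sigma\cdot\xi$, and $\|2\Lambda_kQ_k\Lambda_k-B\|\le Ck$ for all $k\ge0$.
\end{itemize}
\end{lem}

\begin{proof}
(i) We use Agmon's device of adding a variable. One has
\[
\frac{e^{-k|z|}}{4\pi|z|}=\int_\R e^{-iks}\,\Gamma(z,s)\dd s,\qquad\Gamma(z,s):=\frac1{4\pi^2(|z|^2+s^2)},
\]
and the kernel of $W_k$ is obtained in the same way from $-i\sigma\cdot\nabla_z\Gamma$. The function $\Gamma$ is the fundamental solution of $-\Delta$ in $\R^4$. Let $\chi\in C_c^\infty(\R)$ be even and equal to one for $|s|\le2\operatorname{diam}\Sigma$. On the hypersurface $\Sigma\times\R$ the kernels $\chi\Gamma$ and $-i\chi\,\sigma\cdot\nabla_z\Gamma$ define classical pseudodifferential operators of orders $-1$ and $0$; see \cite[Chapter~7, \S11]{T11}. They are translation invariant in $s$, and their principal symbols are
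\begin{equation}\label{symb}
\frac1{2\rho}\qquad\text{and}\qquad\frac{\sigma\cdot\xi}{2\rho},\qquad\rho:=(|\xi|^2+k^2)^{1/2}.
\end{equation}
So their Fourier transforms in $s$ lie in $\Pp{-1}$ and $\Pp0$ and have the same principal symbols.

The parts with the factor $1-\chi$ give kernels which are smooth on $\Sigma\times\Sigma\times[0,\infty)$. To see this, expand in powers of $s^{-2}$ and note that the Fourier transform of $(1-\chi)s^{-2j}$ is a multiple of $|k|^{2j-1}$ plus a smooth function. By integration by parts these kernels and their derivatives decrease rapidly as $k\to\infty$. Thus $K_k\in\Pp{-1}$ and $W_k\in\Pp0$, with the principal symbols \eqref{symb}.

Similarly, $\Lambda_k^{\pm1}$ is the Fourier transform of $(1-\Delta_{\Sigma\times\R})^{\pm1/2}$, whose kernel decays exponentially in $s$. It lies in $\Pp{\pm1}$ and has the principal symbol $\rho^{\pm1}$. The family $K_k$ is elliptic with parameter, and $K_k:L^2\to H^1$ is bijective for every $k\ge0$, see \cite[Section~2]{BP24}. Hence $K_k^{-1}\in\Pp1$. The last three claims hold because the respective principal symbols vanish.

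(ii) By \cite[Section~3]{BP24}, $Z$ is classical of order $-1$ with principal symbol $|\xi|^{-1}\tau\sigma_\nu$. Indeed, the leading part of \eqref{Zker} is $-(\kappa_1-\kappa_2)z_1z_2\sigma_\nu/(4\pi|z|^3)$, and the planar Fourier transform of $z_1z_2/|z|^3$ is $-2\pi\xi_1\xi_2/|\xi|^3$. The symbol of $B$ now follows from $Q_0=\sigma_\nu ZW_0$ and \eqref{symb}. Finally, $\Lambda_kQ_k\Lambda_k\in\Pp1$, so its derivative in $k$ is uniformly bounded in $L^2$. Integration over $[0,k]$ gives the estimate.
\end{proof}

\begin{prop}\label{reduce}
Let $m>0$, $t>\frac12$, $|\lambda|\le m$ and $\lambda\ge-q_0$. Then $S$ is congruent to
\begin{equation}\label{Y}
Y=\eps-\lambda\Lambda_k^{-1}-\Lambda_k^{-1}(\vartheta B+R)\Lambda_k^{-1},
\end{equation}
where $\vartheta=1/(2t)$ and $R$ is self-adjoint with $\|R\|\le C(1+m)$.
\end{prop}

\begin{proof}
We drop the index $k$. Let $\mathcal O_r$ stand for any operator $T$ such that, for every integer $j$, the operator $\Lambda^{j-r}T\Lambda^{-j}$ is bounded uniformly in $m,\lambda,t$. Elements of $\Pp r$ are $\mathcal O_r$, and $\mathcal O_r\mathcal O_{r'}=\mathcal O_{r+r'}$. By Lemma~\ref{calc}~(i) we may replace $\Lambda$ by $K^{-1}$ in this definition. Hence a function $\phi(K)$ is $\mathcal O_r$ if $K^r\phi(K)$ is uniformly bounded.

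Since $m-|\lambda|\le k$ and $\lambda\ge-q_0$, we have $0\le d\le k+2q_0$. As $\|K\|\le C(1+k)^{-1}$, it follows that $d\|K\|\le C$. Therefore $G:=(1+dK/t)^{1/2}$ satisfies
\[
G^{\pm1}=\mathcal O_0,\quad G^{\pm1}-1=d\,\mathcal O_{-1},\quad
[W,G^{-2}]=-\tfrac dt\,G^{-2}[W,K]G^{-2}=d\,\mathcal O_{-2}.
\]
From $d(m+\lambda)=k^2$ we get $G^2(t-(m+\lambda)K)=t-2\lambda K-k^2K^2/t$. Thus
\begin{align*}
S&=t-(m+\lambda)K-t^{-1}G^{-2}W^2+d\,\mathcal O_{-2}\\
&=G^{-2}\big(\eps-2\lambda K-t^{-1}Q\big)+d\,\mathcal O_{-2}.
\end{align*}
Since $G$ commutes with $K$ and $G^{-1}QG=Q+d\,\mathcal O_{-2}$, we arrive at
\[
GSG=\eps-2\lambda K-2\vartheta Q+d\,\mathcal O_{-2}.
\]
Now use Lemma~\ref{calc} to replace $2K$ by $\Lambda^{-1}$ and $2Q$ by $\Lambda^{-1}B\Lambda^{-1}$. This gives \eqref{Y} with $\|R\|\le C(d+|\lambda|+k)$. The operator $R$ is self-adjoint because all other terms are.
\end{proof}

\section{The distribution of the eigenvalues in the gap}\label{sec4}

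We first count the negative eigenvalues of the model operator. Here $\lambda$, $k$, $\vartheta$ and $\eps$ are treated as independent parameters.

\begin{prop}\label{model}
Let $Y$ be given by \eqref{Y}, where $\eps>0$, $0\le\vartheta\le1$ and $R=R^*$. Assume that $0\le k\le\mu$, $|\lambda|\le\mu$ and $\|R\|\le C_0\mu$ for some $\mu\ge1$. Then
\[
\bigg|n_*(Y)-\frac1{4\pi^2}\int_\Sigma\int_0^{2\pi}\Big[\frac{(\lambda+\vartheta q\sin\theta)_+^2}{\eps^2}-k^2\Big]_+\dd\theta\dd\Sigma\bigg|\le C\,\frac\mu\eps,
\]
where $C$ depends only on $\Sigma$ and $C_0$.
\end{prop}

\begin{proof}
Put $h:=\eps/\mu$. We have $\|Y-\eps\|\le C_1\mu$, and the integral is at most $Ch^{-2}$. If $h>C_1$, then $n_*(Y)=0$ and the claim follows. So let $h\le C_1$.

\emph{Step 1. A bounded family of first order operators.} Define
\[
e(s):=(1+hs)^{-1/2},\qquad\phi(s,v):=\frac{s(hs-v)}{1+hs}=s-\frac{(1+v)s}{1+hs}.
\]
For $s>0$ and $|v|\le v_0:=1+q_0$ we have $|e^{(j)}(s)|\le C_js^{-j}$ and $|\partial_s^j\phi(s,v)|\le C_js^{1-j}$, uniformly in $h$. The operator $E:=\Lambda_ke(\Lambda_k)$ maps $H^{1/2}(\Sigma;\C^2)$ bijectively onto $L^2(\Sigma;\C^2)$. Up to a uniformly bounded term, $\mu^{-1}(YEu,Eu)$ is the quadratic form of
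\[
P:=\phi(\Lambda_k,\lambda/\mu)-\frac\vartheta\mu\,e(\Lambda_k)Be(\Lambda_k).
\]
Hence $n(P+C)\le n_*(Y)\le\bar n(P-C)$.

We have $\Lambda_k=s(\Lambda_0)$ with $s(r)=(k^2+r^2)^{1/2}$, and $|s^{(j)}(r)|\le C_js(r)^{1-j}$. Since $s(r)\ge r$, the chain rule shows that the functions
\[
r\mapsto e(s(r))\qquad\text{and}\qquad r\mapsto\phi(s(r),\lambda/\mu)-\phi_0,\quad\phi_0:=\phi(s(1),\lambda/\mu),
\]
are symbols of orders $0$ and $1$ on $r\ge\frac12$, with bounds independent of all parameters. The map $g\mapsto g(\Lambda_0)$ is continuous from symbols of order $j$ to $\Psi^j$, and $g(\Lambda_0)$ has the symbol $g(\langle\xi\rangle)$ up to an error depending continuously on $g$ in $S^{j-1}_{1,0}$; see \cite[Chapter~XII, \S1]{T81}. Therefore $P-\phi_0$ stays in a bounded subset of $\Psi^1$. Up to a bounded subset of $S^0_{1,0}$, the symbol of $P$ is, for $|\xi|\ge1$,
\begin{equation}\label{Psymb}
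\phi(\langle\rho\rangle,\lambda/\mu)-\frac{\vartheta\,\tau\,\sigma\cdot\xi}{\mu(1+h\langle\rho\rangle)},\qquad\rho=(|\xi|^2+k^2)^{1/2}.
\end{equation}

\emph{Step 2. Diagonalization.} The self-adjoint operator $U_0:=2^{-1/2}(2W_0+\sigma_\nu)$ has the principal symbol $u=2^{-1/2}(\sigma\cdot\xi/|\xi|+\sigma_\nu)$. Since $\sigma\cdot\xi$ and $\sigma_\nu$ anticommute,
\[
u^2=1,\qquad u\,(\sigma\cdot\xi)\,u=|\xi|\sigma_\nu .
\]
In particular, the spectrum of $U_0$ can accumulate only at $\pm1$. So the function $\sgn$, with $\sgn0:=1$, extends holomorphically to a neighbourhood of this spectrum. Consequently $U:=\sgn U_0$ is a self-adjoint unitary operator in $\Psi^0$ with principal symbol $u$. It does not depend on any parameter.

Split $\Sigma\times\C^2$ into the line bundles $\mathcal E_\pm:=\ker(\sigma_\nu\mp1)$. By \eqref{Psymb} the off-diagonal blocks of $UPU=\phi_0+U(P-\phi_0)U$ are uniformly bounded. If $P_\pm$ are the diagonal blocks, we obtain
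\begin{equation}\label{bracket}
\sum_\pm n(P_\pm+C)\le n_*(Y)\le\sum_\pm\bar n(P_\pm-C).
\end{equation}
The operators $P_\pm-\phi_0$ stay in bounded subsets of $\Psi^1(\Sigma;\mathcal E_\pm)$. The local symbols of $P_\pm$ differ by uniformly bounded functions from
\[
p_\pm:=\phi(\rho,v_\pm),\qquad v_\pm:=(\lambda\pm\vartheta\tau)/\mu\in[-v_0,v_0].
\]
Here we used that $0\le\langle\rho\rangle-|\xi|\le2\mu$, that $0\le\langle\rho\rangle-\rho\le1$, and that $\partial_s\phi$ is bounded. Since $p_\pm/|\xi|\to1$ as $|\xi|\to\infty$, Theorem~\ref{weyl} applies to the operators in \eqref{bracket}. It gives
\begin{equation}\label{afterweyl}
\Big|n_*(Y)-\frac1{4\pi^2}\sum_\pm\vol\{p_\pm<0\}\Big|\le C+C\sum_\pm\int_{T^*\Sigma}\langle p_\pm\rangle^{-3}.
\end{equation}

\emph{Step 3. The phase space integrals.} In each fibre, $\mathrm d\xi=\rho\dd\rho\dd\theta$ with $\rho\ge k$. For $\rho>0$, the inequality $p_\pm<0$ means $\rho<(\lambda\pm\vartheta\tau)/\eps$. As functions of $\theta$, both $\tau$ and $-\tau$ have the same distribution as $q\sin\theta$. Thus the volume term in \eqref{afterweyl} is the integral in the proposition. It remains to show that
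\begin{equation}\label{radial}
\int_0^\infty\langle\phi(\rho,v)\rangle^{-3}\rho\dd\rho\le C/h\qquad\text{for all }|v|\le v_0 .
\end{equation}
For $\rho\ge2v_0/h$ we have $\phi(\rho,v)\ge\rho/4$, so this range contributes at most a constant. For $\rho\le2v_0/h$ put $y=h^{1/2}\rho$ and $y_0=h^{-1/2}v$. Then
\[
(1+2v_0)|\phi(\rho,v)|\ge y|y-y_0|\ge\min\big\{y^2,\tfrac13|y^2-y_0^2|\big\}.
\]
Indeed, $|y-y_0|\ge y$ if $y_0\le0$ or $y_0\ge2y$, and $y+y_0\le3y$ otherwise. Since $\rho\dd\rho=(2h)^{-1}\mathrm d(y^2)$, this proves \eqref{radial}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
By Proposition~\ref{count}~(ii) it suffices to prove
\begin{equation}\label{goal}
|n_*(t-M(\lambda))-F(\lambda)|\le C(1+m)/\eps,\qquad|\lambda|\le m .
\end{equation}
Let first $\lambda\ge-q_0$. Propositions~\ref{count}~(iii), \ref{reduce} and~\ref{model} with $\mu=1+m$ give \eqref{goal} with $\vartheta q$ in place of $q$ in \eqref{F}. This replacement changes $F(\lambda)$ by at most $C(1+m)(1-\vartheta)\eps^{-2}$. As $\eps=(1-\vartheta)(t+\frac12)\ge1-\vartheta$, we obtain \eqref{goal}.

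If $-m\le\lambda<-q_0$, then $F(\lambda)=F(-q_0)=0$. By (M2) and the first case,
\[
0\le n_*(t-M(\lambda))\le n_*(t-M(-q_0))\le C(1+m)/\eps .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Substituting $\theta\mapsto-\theta$ in $F(-m)$ and using $s_+^2-(-s)_+^2=s|s|$, we find $F(m)-F(-m)=\eps^{-2}\mathcal W(m)$. So \eqref{total} is a case of Theorem~\ref{thm1}.

(i) The even part of $s\mapsto(\mu+s)|\mu+s|$ equals $\mu^2+s^2$ for $|s|\le\mu$ and $2\mu|s|$ for $|s|\ge\mu$. In both cases it is at least $\max\{\mu^2,2\mu|s|\}$. Insert $s=q\sin\theta$ and integrate.

(ii) On a sphere the kernel \eqref{Zker} vanishes, so $W_0^2=\frac14$ by \eqref{ident}; cf.\ \cite{AMV16}. For $\lambda=m$ we get $S=\eps-2mK_0$. The operator $t-M(-m)$ is congruent to $t\oplus(\eps+2mK_0)$, which is uniformly positive. On $\C^2$-valued spherical harmonics of degree $l$, a space of dimension $2(2l+1)$, the operator $K_0$ acts as $r/(2l+1)$. Hence, for every $x=mr/\eps>0$,
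\[
\sharp\sigma_{\rm d}(A_\eta)=\sum_{0\le l<x-1/2}2(2l+1)=2\big\lceil x-\tfrac12\big\rceil^2,
\]
whereas $\eps^{-2}\mathcal W(m)=2x^2$. This gives (ii).
\end{proof}

\section{Lipschitz surfaces with square integrable curvature}\label{sec5}

In this section we prove Theorem~\ref{thm3}. Until the proof of part (ii), $\Omega$ is a bounded Lipschitz domain with $\nu\in H^1(\Sigma;\R^3)$. The principal curvatures are the eigenvalues of the weak differential of $\nu$, so $q\in L^2(\Sigma)$. We abbreviate $K=K_0$, $W=W_0$ and $Q=W^2-\frac14$. The plan is to approximate $\Sigma$ by smooth surfaces so that $K$ and $Q$ converge in $\Sw$.

\begin{lem}\label{approx}
There are a smooth closed surface $\Sigma_0$, a bi-Lipschitz map $\Phi$ of $\Sigma_0$ onto $\Sigma$, and uniformly bi-Lipschitz diffeomorphisms $\Phi_j$ of $\Sigma_0$ onto boundaries $\Sigma_j$ of bounded smooth domains, such that $\Phi_j\to\Phi$ in $H^2(\Sigma_0;\R^3)$.
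\end{lem}

\begin{proof}
Patching together the vertical directions of the Lipschitz charts, we obtain a smooth vector field $v$ on $\R^3$ with $v\cdot\nu\ge\delta>0$ almost everywhere on $\Sigma$. In flow box coordinates of $v$, the surface is locally the graph of a Lipschitz function over a cross section. The gradient of this function is a smooth function of the point and of $\nu$, so the function lies in $H^2$.

Near $\Sigma$ the signed flow time from $\Sigma$ is continuous and has derivative one along $v$. Mollify it in the flow boxes and patch the results together. This gives a uniformly close smooth function whose derivative along $v$ is at least $\frac12$. Its zero set $\Sigma_0$ is a smooth closed surface transversal to $v$, and $\Sigma$ is parametrized by $\Phi(x)=\exp(\varphi(x)v)(x)$ with $\varphi\in W^{1,\infty}(\Sigma_0)\cap H^2(\Sigma_0)$. Define $\Phi_j$ by the same formula with mollifications of $\varphi$.
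\end{proof}

We transfer all operators to $L^2(\Sigma_0;\C^2)$ by the unitary map $f\mapsto J^{1/2}f\circ\Phi$, where $J$ is the Jacobian of $\Phi$, and we regard $\nu$ and $q$ as functions on $\Sigma_0$. The corresponding objects for $\Sigma_j$ carry a superscript $(j)$. By Lemma~\ref{approx}, $\nu^{(j)}\to\nu$ in $H^1$ and $q^{(j)}\to q$ in $L^2$. The next proof uses the notation of Appendix~\ref{appB}.

\begin{lem}\label{KZ}
The operators $K$ and $Z$ belong to $\Sw$, and $K^{(j)}\to K$, $Z^{(j)}\to Z$ in $\Sw$. Moreover, $\|Z\one_D\|_{2,\infty}\to0$ as the measure of $D\subset\Sigma_0$ tends to zero.
\end{lem}

\begin{proof}
Split the kernels by a smooth dyadic partition of unity in $z=\Phi(x)-\Phi(y)$. The scales $|z|\sim\ell$ above a fixed small $\ell_0$ give uniformly bounded kernels which converge in measure. For this part all claims hold in $\mathfrak S_2$.

For the scales $\ell\le\ell_0$ we may assume, after a finite partition in $x$, that $x$ and $y$ lie in one chart. At scale $\ell$ let $I$ be the dyadic square of side $\ell$ containing $x$. Since the maps are uniformly bi-Lipschitz, $y$ lies in a fixed dilate $I^*$ of $I$. Let $\nu_I$ and $\Phi_I$ be the mean values over $I^*$. The first numerator in \eqref{Zker} equals
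\[
\sigma\cdot(\nu(x)-\nu_I)\,\sigma\cdot z+\sigma\cdot z\,\sigma\cdot(\nu(y)-\nu_I)+2\nu_I\cdot z .
\]
So each matrix entry of the kernels of $K$ and $Z$ is a finite sum of kernels
\begin{equation}\label{pieces}
\sum_I\ell_I^{-1}\one_I(x)\one_{I^*}(y)J(x)^{1/2}J(y)^{1/2}H(z/\ell_I)\,a_I,\qquad H\in C_c^\infty(\R^3).
\end{equation}
Here $a_I$ is evaluated either at $x$ or at $y$. It is the constant $1$, a component of $\ell_I^{-1}(\nu-\nu_I)$, or the function $\ell_I^{-2}\nu_I\cdot(\Phi-\Phi_I)$. The last function has mean zero on $I^*$, and its gradient is $\ell_I^{-2}(\nu_I-\nu)\cdot\nabla\Phi$, because $\nu\cdot\nabla\Phi=0$.

Expand $H$ in a Fourier series on a fixed cube containing all values of $z/\ell_I$. The coefficients decrease rapidly. For the frequency $\zeta$, each term of \eqref{pieces} becomes a function of $x$ times a function of $y$. Besides $a_I$ and the indicators, the factors are the bounded functions $b_I=J^{1/2}\exp(\pm i\zeta\cdot(\Phi-\Phi_I)/\ell_I)$. On the chart put
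\[
g:=1+\mathcal M_{3/2}\nabla\nu,\qquad e_j:=\mathcal M_6\nabla(\Phi_j-\Phi),\qquad g_j:=ge_j+\mathcal M_{3/2}\nabla(\nu^{(j)}-\nu).
\]
Then $g\in L^2$, and the $e_j$ are uniformly bounded and tend to zero in measure. Hence $g_j\to0$ in $L^2$. The Poincar\'e inequality, the Sobolev inequality $\|f-f_I\|_{6,I}\le C\ell_I\|\nabla f\|_{3/2,I}$ and H\"older's inequality give
\begin{gather*}
\|a_I\|_{6,I}\le C\inf_Ig,\qquad\|a_I^{(j)}-a_I\|_{3,I}\le C\inf_Ig_j,\\
\|b_I^{(j)}-b_I\|_{6,I}\le C\langle\zeta\rangle\inf_Ie_j .
\end{gather*}
The first bound shows that \eqref{pieces} converges absolutely in $L^1$, so no principal value is involved.

By Proposition~\ref{RS}, the operator belonging to $\zeta$ has quasinorm at most $C\|g\|_{L^2}$. Replacing first the factors $b_I$ and then $a_I$ by their counterparts for $\Sigma_j$, we see that it differs from the corresponding operator for $\Sigma_j$ by at most $C\langle\zeta\rangle\|g_j\|_{L^2}$. With an additional factor $\one_D(y)$ its quasinorm is at most $C\|g\,\mathcal M_6\one_D\|_{L^2}$, which tends to zero with the measure of $D$. Summation over $\zeta$ completes the proof.
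\end{proof}

The operators $W^{(j)}$ need not converge in norm. We use instead the following theorem of Coifman, David and Meyer \cite{CDM83}: if $A:\R^2\to\R^N$ is Lipschitz and $H$ is smooth and odd, then the kernel
\[
|x-y|^{-2}H\Big(\frac{A(x)-A(y)}{|x-y|}\Big)
\]
defines a singular integral operator which is bounded in $L^2(\R^2)$, with a bound depending only on $H$ and the Lipschitz constant of $A$.

Let $W[\Phi]$ and $K[\Phi]$ denote the transferred operators of an arbitrary bi-Lipschitz map $\Phi:\Sigma_0\to\R^3$. If $\delta:=\|\Theta\|_{W^{1,\infty}}$ is small, then
\begin{equation}\label{lip}
\|W[\Phi+\Theta]-W[\Phi]\|+\|K[\Phi+\Theta]-K[\Phi]\|\le C\delta .
\end{equation}
Indeed, the Jacobians change by $O(\delta)$. Differentiate the remaining factor of the kernel along $\Phi+s\Theta$, $0\le s\le1$. For $W$ the derivative is, in charts, $\delta$ times a kernel of the above form with $A=(\Phi+s\Theta,\Theta/\delta)$. For $K$ it is bounded by $C\delta/|x-y|$, and the Schur test applies.

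\begin{lem}\label{Qconv}
One has $Q\in\Sw$ and $Q^{(j)}\to Q$ in $\Sw$.
\end{lem}

\begin{proof}
The first claim follows from \eqref{ident} and Lemma~\ref{KZ}. Let $\delta_j:=\|\Phi_j-\Phi\|_{H^2}^{1/2}$, and let $D_j\subset\Sigma_0$ be the set where the maximal function of $\nabla(\Phi_j-\Phi)$ exceeds $\delta_j$. Its measure tends to zero. Outside $D_j$ the map $\Phi_j-\Phi$ is $C\delta_j$-Lipschitz and bounded by $C\delta_j$. So it agrees there with a map $\Theta_j$ satisfying $\|\Theta_j\|_{W^{1,\infty}}\le C\delta_j$, and the gradients agree almost everywhere outside $D_j$. With $\Pi_j:=1-\one_{D_j}$, estimate \eqref{lip} yields
\begin{equation}\label{good}
\|\Pi_j(W^{(j)}-W)\Pi_j\|+\|\Pi_j(\nu^{(j)}-\nu)\|_{L^\infty}\to0 .
\end{equation}
The $W^{(j)}$ are uniformly bounded by the theorem just quoted. By Lemma~\ref{KZ}, $Z\one_{D_j}$ and $Z^{(j)}\one_{D_j}$ tend to zero in $\Sw$. From $Q=WZ\sigma_\nu$ and $Q=Q^*$ we get $Q-\Pi_jQ\Pi_j\to0$. Using next $Q=\sigma_\nu ZW$, we obtain
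\[
Q-\Pi_j\sigma_\nu Z\,\Pi_jW\Pi_j\to0\quad\text{in }\Sw .
\]
The same holds with the superscript $(j)$ on $Q,\nu,Z,W$. The two products differ by $o(1)$ in $\Sw$, by \eqref{good} and Lemma~\ref{KZ}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
(i) Fix $|\lambda|\le m$. We show that
\begin{equation}\label{limit}
\lim_{t\searrow1/2}\eps^2n_*(t-M(\lambda))=w(\lambda):=\frac1{4\pi^2}\int_\Sigma\int_0^{2\pi}(\lambda+q\sin\theta)_+^2\dd\theta\dd\Sigma .
\end{equation}
Then Proposition~\ref{count} gives $\eps^2N_\eta(\lambda_1,\lambda_2)\to w(\lambda_2)-w(\lambda_1)$ for every subinterval of the gap, and $w(m)-w(-m)=\mathcal W(m)$.

We use the perturbation argument of Birman and Solomyak. For compact self-adjoint $T,T'$ and $0<\delta<1$ the variational principle gives
\[
\bar n(\eps-T-T')\le n((1-\delta)\eps-T)+\bar n(\delta\eps-T').
\]
The last term is at most $(\delta\eps)^{-2}\|T'\|_{2,\infty}^2$, and it is $o(\eps^{-2})$ if $T'\in\mathfrak S_2$. Hence the upper and lower limits of $\eps^2n_*(\eps-T)$ as $\eps\searrow0$ are continuous functions of $T\in\Sw$. They do not change if we add to $T$ an operator from $\mathfrak S_2$, or an $\eps$-dependent operator tending to zero in $\Sw$.

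Let $T:=2\lambda K+2Q$. By Lemma~\ref{calc}, the operator $\eps-T^{(j)}$ on the smooth surface $\Sigma_j$ has the form \eqref{Y} with $k=0$ and $\vartheta=1$. So Proposition~\ref{model} gives $\eps^2n_*(\eps-T^{(j)})\to w^{(j)}(\lambda)$. Lemmas~\ref{KZ} and~\ref{Qconv} show that $T^{(j)}\to T$ in $\Sw$, and $w^{(j)}(\lambda)\to w(\lambda)$ by Lemma~\ref{approx}. Therefore $\eps^2n_*(\eps-T)\to w(\lambda)$.

The operator \eqref{S} can be written as $S=\eps-T_t$, where
\[
T_t=(m+\lambda)K_k+t^{-1}\big(W_k^2-\tfrac14\big)-t^{-1}d\,W_kK_k(t+dK_k)^{-1}W_k .
\]
As $t\searrow\frac12$ we have $T_t\to T_{1/2}$ in $\Sw$. Modulo $\mathfrak S_2$, the operator $T_{1/2}$ equals $(m+\lambda)K+2Q-4d\,WKW$. By \eqref{ident},
\[
WKW=\tfrac14K+W\sigma_\nu[\sigma_\nu,K]W .
\]
The kernel of the commutator is bounded by $C|\nu(x)-\nu(y)|/|x-y|$, which is square integrable. Thus $T_{1/2}-T\in\mathfrak S_2$, and \eqref{limit} follows from Proposition~\ref{count}~(iii).

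(ii) Start with a smooth domain whose boundary contains a flat disc. In this disc choose non-zero smooth functions $\chi_j\ge0$, $j\in\mathbb N$, with disjoint compact supports. In step $j$ we replace the flat piece $\supp\chi_j$ by the graph of
\[
\varphi_j(x)=L_jR_j^{-2}\chi_j(x)\cos(R_jx_1).
\]
For fixed $L_j$ and $R_j\to\infty$, we have $\varphi_j\to0$ in $C^{1,a}$ for every $a<1$, while the integral of $q$ over the graph tends to $\frac{L_j}{2\pi}\int\chi_j$. By Theorem~\ref{thm2}~(i) we can fix $L_j$ such that $\mathcal W(m)>j$ after step $j$, for all large $R_j$. Once $R_j$ is chosen, \eqref{total} provides $\eta_j\in(-2,0)$ with
\begin{equation}\label{large}
\eps_j<1/j\qquad\text{and}\qquad\eps_j^2\,\sharp\sigma_{\rm d}(A_{\eta_j})>j .
\end{equation}
Under a sufficiently small norm perturbation, $n(t-M(m))$ cannot decrease and $\bar n(t-M(-m))$ cannot increase, since $t$ lies above the essential spectrum. By Proposition~\ref{count}~(ii) and \eqref{lip}, the inequality \eqref{large} therefore persists under all sufficiently small $C^1$-deformations of the surface.

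Choose the $R_j$ inductively so large that $\|\varphi_j\|_{C^{1,j/(j+1)}}\le2^{-j}$ and that, for each $j\ge0$, the sum $\sum_{i>j}\varphi_i$ is such a small deformation of the surface reached after $j$ steps. The limiting surface is of class $C^{1,a}$ for all $a<1$ and satisfies \eqref{large} for every $j$.
\end{proof}

\appendix

\section{A Weyl estimate for scalar pseudodifferential operators}\label{appA}

Weyl formulas at possibly critical energies, with a remainder given by a phase space volume, are known from \cite{I98,Z07}. We prove here the uniform version used in Section~\ref{sec4}.

\begin{thm}\label{weyl}
Let $\mathcal E$ be a Hermitian line bundle over a smooth closed surface $\Sigma$, and let $\mathcal P$ be a bounded set of symmetric operators in $\Psi^1(\Sigma;\mathcal E)$. Let $P=P'+s$ with $P'\in\mathcal P$ and $s\in\R$. Let $p:T^*\Sigma\to\R$ be measurable with $\liminf_{|\xi|\to\infty}p/|\xi|>0$, and assume that $p$ differs by at most $C_0$ from the local symbols of $P$ in a fixed finite atlas. Then
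\[
\Big|n_*(P)-\frac1{4\pi^2}\vol\{p<0\}\Big|\le C+C\int_{T^*\Sigma}\langle p\rangle^{-3},
\]
where $C$ depends only on $\mathcal P$, the atlas and $C_0$.
\end{thm}

We begin with some preparations. Call $f:\R\to\R$ a \emph{$t_0$-step} if $f(-\infty)=1$, $f(+\infty)=0$, $f'\in\mathcal S(\R)$ and $\supp\widehat{f'}\subset(-t_0,t_0)$. Then
\begin{equation}\label{fourier}
f(y)=f(0)+\int_\R\frac{e^{ity}-1}{2\pi it}\,\widehat{f'}(t)\dd t .
\end{equation}
For every $t_0>0$ there are $t_0$-steps with
\begin{equation}\label{steps}
f_-\le\one_{(-\infty,0)}\le\one_{(-\infty,0]}\le f_+ .
\end{equation}
To construct them, take a Schwartz function $\omega\ge0$ with integral one, positive on $[-1,1]$, and with $\supp\widehat\omega\subset(-t_0,t_0)$. Then put $f_\pm(y)=\int_y^\infty\omega\pm\sum_{j\in\mathbb Z}c_j\omega(y-j)$, where $c_j=C\int_{|y|\ge|j|-1}\omega$ with $C$ large.

Let $a^w$ be the Weyl quantization of a function $a$ on $T^*\R^2=\R^4$, and let $\mathcal T_X$ be the unitary phase space translation by $X\in\R^4$. A \emph{wave packet at $X$} is a function $\mathcal T_X\varphi$, where $\varphi$ ranges over a bounded subset of $\mathcal S(\R^2)$. We use three standard facts.
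\begin{itemize}
\item[(W1)] The inner product of wave packets at $X$ and $X'$ is $O(\langle X-X'\rangle^{-\infty})$.
\item[(W2)] If $a(X+\cdot)$ ranges over a bounded subset of $\mathcal S(\R^4)$, then $a^w=\sum_jc_j(\cdot,\psi_j)\varphi_j$ with $\sum|c_j|\le C$ and wave packets $\varphi_j,\psi_j$ at $X$. This follows by expansion in Hermite functions.
\item[(W3)] Let $p$ be real and
\begin{equation}\label{quad}
|\partial^\gamma p|\le C_\gamma\qquad\text{for all }|\gamma|\ge2 .
\end{equation}
Then $p^w$ is essentially self-adjoint on $\mathcal S(\R^2)$. For $|t|\le1$ the operator $e^{-itp^w}$ maps wave packets at $X(0)$ to wave packets at $X(t)$, where $X(\cdot)$ is any Hamiltonian trajectory of $p$. The bounds depend on $p$ only through the $C_\gamma$.
\end{itemize}
For (W3) see \cite{Ta04}. It follows by conjugating with $\mathcal T_{X(t)}$, which removes the linear Taylor term of $p$, and applying Gronwall's lemma to the norms $\sum_{|\gamma|+|\delta|\le N}\|x^\gamma\partial^\delta\varphi\|_{L^2}$.

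\begin{lem}\label{cell}
Let $p$ be real and satisfy \eqref{quad}. Let $a$ be supported in the unit ball around $X_0\in\R^4$, with $|\partial^\gamma a|\le C_\gamma$ for all $\gamma$. If $t_0$ is small enough, depending only on the $C_\gamma$, and $f$ is a $t_0$-step, then
\begin{equation}\label{cellest}
\Big|\tr\big(a^wf(p^w)\big)-\frac1{4\pi^2}\int af(p)\dd X\Big|\le C\int\langle X-X_0\rangle^{-10}\langle p(X)\rangle^{-3}\dd X,
\end{equation}
where $C$ depends only on $f$ and the $C_\gamma$.
\end{lem}

\begin{proof}
We may assume $X_0=0$. Put $p_0:=p(0)$, $g:=\langle\nabla p(0)\rangle$ and $l(X):=p_0+\nabla p(0)\cdot X$. Since $l$ is affine, $f(l^w)=f(l)^w$, and so
\[
\tr(a^wf(l^w))=\frac1{4\pi^2}\int af(l)\dd X .
\]
On the unit ball $|p-l|\le C$, and hence $|f(p)-f(l)|\le C\langle p\rangle^{-3}$. By (W2) it remains to estimate
\[
\Delta:=\big((f(p^w)-f(l^w))\varphi,\psi\big)
\]
for wave packets $\varphi,\psi$ at $0$.

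Let $H:=p^w-p_0$, $L:=l^w-p_0$ and $V:=H-L$. Formula \eqref{fourier} and Duhamel's formula give
\[
\Delta=\frac1{2\pi}\int e^{itp_0}\widehat{f'}(t)D(t)\dd t,\qquad D(t):=\int_0^1\big(Ve^{i\theta tL}\varphi,e^{-i(1-\theta)tH}\psi\big)\dd\theta .
\]
Let $\Xi$ be the Hamiltonian vector field of $p$ at $0$, so that $\langle\Xi\rangle=g$. By \eqref{quad}, $Ve^{i\theta tL}\varphi$ is $\langle t\Xi\rangle^2$ times a wave packet at $-\theta t\Xi$. By (W3), $e^{-i(1-\theta)tH}\psi$ is a wave packet at $(1-\theta)t\Xi+O(t^2|\Xi|)$. For $|t|\le t_0$ with $t_0$ small, the two centres are at least $|t\Xi|/2$ apart. So (W1) gives $|D(t)|\le C\langle tg\rangle^{-2}$.

Each derivative in $t$ replaces $\varphi$ by $L\varphi$ or $\psi$ by $H\psi$, up to bounded factors, and these are $g$ times wave packets at $0$. Therefore $|D^{(j)}(t)|\le C_jg^j\langle tg\rangle^{-2}$. Estimating directly and after ten integrations by parts, we obtain
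\begin{equation}\label{Delta}
|\Delta|\le Cg^{-1}\langle p_0/g\rangle^{-10}.
\end{equation}

We compare this with the integral $\mathcal I$ on the right of \eqref{cellest}. Let $C_1$ be a large constant. Suppose first that $g^2\le C_1\langle p_0\rangle$. Then $\langle p\rangle\le C\langle p_0\rangle$ on the unit ball, so $\langle p_0\rangle^{-3}\le C\mathcal I$. Also $\langle p_0/g\rangle\ge\langle p_0\rangle/g$, so \eqref{Delta} is at most $C\langle p_0\rangle^{-5}$.

Suppose now that $g^2>C_1\langle p_0\rangle$. Then $r:=10\langle p_0/g\rangle$ is a small multiple of $g$. In the ball $|X|\le r$ the derivative of $p$ in the direction of $\nabla p(0)$ therefore lies in $[g/2,2g]$, and $|p|\le|p_0|+2g$ in the unit ball. So every line in this direction which meets the unit ball contains a zero of $p$ with $|X|\le r-1$, and around it a segment of length $1/g$ on which $|p|\le1$. It follows that $g^{-1}r^{-10}\le C\mathcal I$. In both cases $|\Delta|\le C\mathcal I$.
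\end{proof}

\begin{proof}[Proof of Theorem~\ref{weyl}]
The operator $P$ is elliptic and bounded from below, so $f(P)$ is of trace class for every $t_0$-step $f$. By \eqref{steps} it suffices to prove the estimate for $\tr f(P)$ in place of $n_*(P)$, with a small $t_0$ depending only on $\mathcal P$.

A change of charts, trivializations or quantization alters the local symbols by uniformly bounded functions. So we may use charts in which the surface measure is the Lebesgue measure and $\mathcal E$ is unitarily trivialized. Let $\chi$ be a member of a subordinate finite partition of unity. Choose an open set $O\supset\supp\chi$ and a real cut-off function $\widetilde\chi$ in the chart which equals one near $\overline O$. Let $1=\sum_R\psi_R(\xi)$, $R=1,2,4,\dots$, be a dyadic partition of unity, with $R/2\le|\xi|\le2R$ on $\supp\psi_R$ for $R\ge2$. Put $a_R:=\chi(x)\psi_R(\xi)$. Since $\sum_Ra_R^w=\chi$ strongly,
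\[
\tr(\chi f(P))=\sum_R\tr\big(\widetilde\chi a_R^w\widetilde\chi f(P)\big).
\]
The term $R=1$ is $O(1)$. Let $\mathcal U_R:=O\times\{R/4<|\xi|<4R\}$. These sets have bounded overlap, so it is enough to show that for $R\ge2$
\begin{equation}\label{shell}
\Big|\tr\big(\widetilde\chi a_R^w\widetilde\chi f(P)\big)-\frac1{4\pi^2}\int_{\{p<0\}}a_R\Big|\le\frac CR+C\int_{\mathcal U_R}\langle p\rangle^{-3}.
\end{equation}

Let $\widetilde p$ be the Weyl symbol of $\widetilde\chi P'\widetilde\chi$. It is real and stays in a bounded subset of $S^1_{1,0}$. Take a real $\widetilde\psi\in C_c^\infty(\R^2\setminus\{0\})$ which equals one for $\frac14\le|\xi|\le4$, and put
\[
p_R:=s+\widetilde\psi(\xi/R)\,\widetilde p .
\]
Then $|p_R-p|\le C$ on $\mathcal U_R$. From now on distances and wave packets refer to the symplectic variables $X=(R^{1/2}x,R^{-1/2}\xi)$, which correspond to a unitary dilation. In these variables
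\[
|\partial^\gamma p_R|\le C_\gamma R^{1-|\gamma|/2}\quad(\gamma\neq0),\qquad|\partial^\gamma a_R|\le C_\gamma ,
\]
and $\supp a_R$ has distance at least $2\delta R^{1/2}$ from the complement of $\mathcal U_R$, with a fixed $\delta>0$. In particular $p_R$ satisfies \eqref{quad} uniformly. We take $t_0$ so small that Lemma~\ref{cell} applies and that the trajectories of $p_R$ move by at most $\delta R^{1/2}$ in time $t_0$.

Let $\varphi$ be a wave packet at a point of $\supp a_R$, and let $v(t):=e^{itp_R^w}\varphi$ for $|t|\le t_0$. By (W3), $v(t)$ is a wave packet whose centre has distance at least $\delta R^{1/2}$ from the complement of $\mathcal U_R$. Hence
\[
P\widetilde\chi v-\widetilde\chi p_R^wv=(1-\widetilde\chi^2)P'\widetilde\chi v+\widetilde\chi\big((1-\widetilde\psi(\xi/R))\widetilde p\big)^wv=O(R^{-\infty})
\]
in $L^2$. For the first term we used pseudolocality, and for the second one that the symbol vanishes on $\mathcal U_R$. Duhamel's formula gives $e^{itP}\widetilde\chi\varphi-\widetilde\chi v(t)=|t|\,O(R^{-\infty})$. If $\psi$ is another wave packet at the same point, then $(1-\widetilde\chi^2)\psi=O(R^{-\infty})$, and \eqref{fourier} yields
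\begin{equation}\label{transfer}
\big(f(P)\widetilde\chi\varphi,\widetilde\chi\psi\big)=\big(f(p_R^w)\varphi,\psi\big)+O(R^{-\infty}),
\end{equation}
uniformly in $P'$ and $s$.

Choose a maximal $\frac13$-separated set of points $X_i$ in $\supp a_R$. It has $O(R^2)$ elements. Write $a_R=\sum_ia_{R,i}$, where $a_{R,i}$ is supported in the unit ball around $X_i$ and has uniformly bounded derivatives. Applying (W2), \eqref{transfer} and Lemma~\ref{cell} to each $a_{R,i}$, we get
\[
\Big|\tr\big(\widetilde\chi a_R^w\widetilde\chi f(P)\big)-\frac1{4\pi^2}\int a_Rf(p_R)\Big|\le\frac CR+C\sum_i\int\langle X-X_i\rangle^{-10}\langle p_R\rangle^{-3}\dd X .
\]
The complement of $\mathcal U_R$ contributes $O(R^2\cdot R^{-3})$ to the sum. On $\mathcal U_R$ we have $\sum_i\langle X-X_i\rangle^{-10}\le C$, and both $\langle p_R\rangle^{-3}$ and $|f(p_R)-\one_{\{p<0\}}|$ are at most $C\langle p\rangle^{-3}$. This proves \eqref{shell}.
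\end{proof}

\section{A singular value estimate for integral operators}\label{appB}

The following criterion is a special case of the results of Rochberg and Semmes \cite{RS89}; we include its short proof. For a dyadic square $I\subset\R^2$ let $\ell_I$ be its side length and $I^*$ its concentric dilate by a fixed factor. We write $\|u\|_{r,I}:=(|I^*|^{-1}\int_{I^*}|u|^r)^{1/r}$ and $\mathcal M_ru:=(\mathcal M|u|^r)^{1/r}$, where $\mathcal M$ is the uncentred Hardy--Littlewood maximal operator over squares.

\begin{prop}\label{RS}
Let $0\le g\in L^2(\R^2)$. For every dyadic square $I$ let $u_I,v_I$ be supported in $I^*$ with $\|u_I\|_{3,I}\|v_I\|_{3,I}\le\inf_Ig$. Then the kernel $\sum_I\ell_I^{-1}u_I(x)v_I(y)$ defines an operator $T$ in $L^2(\R^2)$ with $\|T\|_{2,\infty}\le C\|g\|_{L^2}$.
\end{prop}

\begin{proof}
Let $s>0$ and $c_I:=\ell_I\int_Ig$. Call $I$ good if $c_I\le s|I|$. On every other square $\ell_I\mathcal Mg>s$, so the number of those squares is at most
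\[
\int_{\R^2}\sum_{\ell\in2^{\mathbb Z},\ \ell\mathcal Mg(x)>s}\ell^{-2}\dd x\le Cs^{-2}\|g\|_{L^2}^2 .
\]
Each of them contributes an operator of rank at most one.

For every $I$ we have $\sum_{I'\subset I}c_{I'}=2c_I$. By passing to maximal good squares, we see that the sum of $c_I$ over the good squares contained in a set $D$ of finite measure is at most $2s|D|$. Applied to the level sets of a function $G\ge0$, this gives
\[
\sum_{I\text{ good}}c_I\inf_IG\le2s\int G .
\]
By H\"older's inequality, the contribution of $I$ to $|(Tf_1,f_2)|$ is at most $Cc_I\inf_IG$ with $G=\mathcal M_{3/2}f_1\cdot\mathcal M_{3/2}f_2$. Since $\mathcal M_{3/2}$ is bounded in $L^2$, the good squares together give an operator of norm at most $Cs$. Thus $T$ is within $Cs$ of an operator of rank at most $Cs^{-2}\|g\|_{L^2}^2$, for every $s>0$. This is the claim.
\end{proof}

\end{document}
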